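# Edgeworth expansion and high-frequency decay for linear spectral statistics of Wigner-type matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landon expanded the characteristic function of a linear spectral statistic of a generalized Wigner matrix, with error of order $N^{-1}$ at bounded frequencies and a range of frequencies up to $N^{1/2}$. We extend the expansion to Wigner-type matrices and prove it for the distribution function, with error $N^{-1+\epsilon}$. For smooth test functions we show that the characteristic function is smaller than every power of $1/N$ at frequencies between $N^{\epsilon}$ and $N^{1-\epsilon}$. The rate and the range are optimal up to $N^\epsilon$. Both results have versions on all mesoscopic scales, in the bulk and at regular edges.

## 1. Introduction

### 1.1 Previous results

Let $X=\operatorname{tr}f(H)-N\int f\rho$, where $\rho$ is the deterministic density of states, and let $\varphi(\lambda)=\mathbb Ee^{i\lambda X}$.

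**Generalized Wigner matrices.** Landon [L] approximates $\varphi$ by the exponential of a cubic polynomial. Write $\|g\|_{1,w}=\int|g|\,|4-x^2|^{-1/2}dx$. His test functions satisfy $\|f'\|_{1,w}\le N^{o(1)}$. When the variance is bounded below, his error is, up to $N^\epsilon$,
$$\frac{(1+|\lambda|)\|f''\|_{1,w}}N+\frac{\lambda^2}N\qquad\text{for }|\lambda|\le N^{-\epsilon}\sqrt{N/\|f''\|_1}.$$
With this range, Esseen's inequality gives at best $N^{-1/2}$ for the distribution function. That is too coarse to detect the cubic term.

**Wigner matrices.** For identically distributed off-diagonal entries and fixed $f\in C^5$, Bao and He [BH] bound the Kolmogorov distance to the Gaussian by $N^{-1/2+\epsilon}$. They obtain $N^{-1+\epsilon}$ when the cubic term vanishes. After removing the diagonal of $H$, they estimate the characteristic function with error $N^{-1+\epsilon}$ for $|\lambda|\le N^{1-\epsilon}$.

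**Other models.** Central limit theorems are known for non-constant variance profiles [LX, LLS, R1, R2] and correlated entries [EL], without sharp rates of convergence in distribution. Rates for invariant ensembles are in [LLW, AHMP].

### 1.2 Setting

Let $H=\operatorname{diag}(a)+W$, with $a_i$ real and $|a_i|\le C$. The Hermitian matrix $W$ has independent centered entries on and above the diagonal, and
$$c/N\le S_{ik}:=\mathbb E|W_{ik}|^2\le C/N,\qquad \|\sqrt N\,W_{ik}\|_{L^n}\le C_n\quad(n\ge1).$$
Either $W$ is real ($\beta=1$), or $\mathbb EW_{ik}^2=0$ for $i\ne k$ ($\beta=2$). Put
$$\theta=\tfrac2\beta-1,\qquad \tau_{ik}=\mathbb E|W_{ik}|^2W_{ik},\qquad \kappa_{ik}=\mathbb E|W_{ik}|^4-(2+\theta)S_{ik}^2 .$$

Let $m(z)\in\mathbb C^N$ solve $-1/m_i=z-a_i+(Sm)_i$ with $\operatorname{Im}z\operatorname{Im}m_i>0$. We make the usual assumption $|m_i(z)|\le C$. Set $\rho(z)=(\pi N)^{-1}\sum_i|\operatorname{Im}m_i(z)|$. Its boundary value is the density of states. Generalized Wigner matrices are the case $a=0$, $S\mathbf 1=\mathbf 1$, where the assumption is automatic.

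The test function $f=f_N\in C^2$ is real, is supported in a fixed bounded interval, and satisfies $\|f'\|_1\le N^{o(1)}$. Define
$$w(x)=1+\sup\{|m_i'(z)|:\ i\le N,\ |\operatorname{Re}z-x|\le\operatorname{Im}z\},\qquad \|g\|_*=\min\Big(\int|g|w,\ \|g'\|_1\Big),$$
omitting the second option if $g\notin C^1$. Our error parameter is
$$\delta=\frac{(1+\|f'\|_*)(1+\|f''\|_1)+\|f''\|_*}{N}.$$
For fixed $f\in C^3$ we always have $\delta\asymp1/N$. For generalized Wigner matrices, $w\lesssim|4-x^2|^{-1/2}$ on bounded sets. Hence $\delta\le N^{o(1)-1}(1+\|f''\|_{1,w})$ for every function admitted in [L].

For a word $\mathbf i=i_1\dots i_n$, put $S_{\mathbf i}=S_{i_1i_2}\cdots S_{i_ni_1}$ and
$$c_{\mathbf i}=\frac{(-1)^{n+1}}\pi\int f'(x)\operatorname{Im}(m_{i_1}\cdots m_{i_n})(x+i0)\,dx .$$
With $\mathbf{ii}$ denoting the doubled word, define
$$\mu=\frac\theta2\sum_{n\ge2}\frac1n\sum_{|\mathbf i|=n}S_{\mathbf i}c_{\mathbf{ii}}+\frac14\sum_{i\ne k}\kappa_{ik}c_{iikk}+\frac13\sum_i\tau_{ii}c_{iii},$$
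$$\sigma^2=\frac2\beta\sum_{n\ge2}\frac1n\sum_{|\mathbf i|=n}S_{\mathbf i}c_{\mathbf i}^2+\frac12\sum_{i\ne k}\kappa_{ik}c_{ik}^2 .$$
Here $\sigma^2\ge0$, because $\frac2\beta S_{ik}^2+\kappa_{ik}=\operatorname{Var}|W_{ik}|^2$. The diagonal entries contribute
$$D=\sum_iD_i,\qquad D_i=c_iW_{ii}+\tfrac12c_{ii}(W_{ii}^2-S_{ii}).$$
Finally, put $V=\sigma^2+\operatorname{Var}D$, $k_3=\sum_ic_i^3\tau_{ii}$, and
$$\varphi_0(\lambda)=\exp\big(i\lambda\mu-V\lambda^2/2-ik_3\lambda^3/6\big).$$

### 1.3 Results

All bounds below hold for every fixed $\epsilon,K>0$ and all large $N$. We write $\Phi$ for the standard normal distribution function.

**Theorem 1.** Suppose $\delta\le1$.

(a) We have $|\mathbb EX-\mu|\le N^\epsilon\delta$. For every real $\lambda$,
$$|\varphi(\lambda)-\varphi_0(\lambda)|\le N^\epsilon\big(\delta|\lambda|+\lambda^2/N\big)\big(1+\min(\lambda^2,V^{-1})\big).$$

(b) If $\sigma^2\ge c$, then $|\varphi(\lambda)-\varphi_0(\lambda)|\le N^\epsilon\delta|\lambda|$ for every real $\lambda$, and
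$$\sup_x\Big|\mathbb P\Big(\frac{X-\mu}{\sqrt V}\le x\Big)-\Phi(x)+\frac{k_3}{6V^{3/2}}\Phi'''(x)\Big|\le N^\epsilon\delta.\tag{1}$$

**Theorem 2.** Let $|E|\le C$, $0<\ell\le1$ and $\mathcal I=\rho(E+i\ell)/\ell$. Suppose that $f$ is supported in $[E-C\ell,E+C\ell]$, that $\|f^{(k)}\|_\infty\le C_k\ell^{-k}$ for all $k$, and that
$$N\ell^2\mathcal I\ge N^c,\qquad\sigma^2\ge c,\qquad1+\int f'^2\rho\ge c\,\mathcal I.$$
Then
$$|\varphi(\lambda)|\le N^{-K}\qquad\text{for }N^\epsilon\le|\lambda|\le N^{1-\epsilon}\mathcal I^{-1/2}.$$

Of the three displayed hypotheses, the first says that $\ell$ is above the eigenvalue spacing. The first and third are automatic if $\ell=1$.

**Corollary 3.** Under the hypotheses of both theorems,
$$|\varphi(\lambda)-\varphi_0(\lambda)|\le\frac{N^\epsilon\delta|\lambda|}{(1+|\lambda|)^K}\qquad\text{for }|\lambda|\le N^{1-\epsilon}\mathcal I^{-1/2}.$$

*Proof.* We may assume $K\ge1$. For $|\lambda|\le N^{\epsilon/(2K)}$ use Theorem 1(b). In the remaining range, both $\varphi$ and $\varphi_0$ are smaller than every power of $1/N$. ∎

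**What is new.** Theorem 1(a) extends the theorem of [L] to a larger class of matrices and functions. The main new statements are (1) and Theorem 2. To my knowledge, Theorem 2 and the mesoscopic case of (1) are new even for Wigner matrices. When $\sigma^2\ge c$, (1) also recovers the upper bounds of [BH] with $C^2$ in place of $C^5$.

For generalized Wigner matrices and nondegenerate smooth $f=f_0((x-E)/\ell)$, the comparison is as follows, up to $N^\epsilon$.

| Regime | Error in (1) | Range of $\lambda$ in [L] | Range in Corollary 3 |
|---|---|---|---|
| global | $N^{-1}$ | $N^{1/2}$ | $N$ |
| bulk | $(N\ell)^{-1}$ | $(N\ell)^{1/2}$ | $N\ell^{1/2}$ |
| edge | $(N\ell^{3/2})^{-1}$ | $f$ not admissible | $N\ell^{1/4}$ |

**Sharpness.** Take a real Wigner matrix with symmetrically distributed entries and $NW_{ik}^2$ uniform on $\{0,2\}$. Let $f=x^2$ on $[-3,3]$, so that $\sigma^2\to2$. Outside an event of negligible probability, $X=\operatorname{tr}H^2-N$. This variable has bounded variance and lies on a lattice of spacing $2/N$. So it has an atom of mass at least $c/N$, and $|\varphi(\pi N)|\to1$. Thus the global rate and range are optimal up to $N^\epsilon$. I do not claim optimality on mesoscopic scales.

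**Constants.** For generalized Wigner matrices, $c_{\mathbf i}=nt_n/2$ when $|\mathbf i|=n$, where $t_n=\frac2\pi\int_0^\pi f(2\cos u)\cos(nu)\,du$. With $s_3=\sum\tau_{ii}$ and $s_4=\sum_{i\ne k}\kappa_{ik}$, this gives
$$\mu=\frac\theta2\sum_{n\ge2}t_{2n}\operatorname{tr}S^n+\frac{s_4t_4+s_3t_3}2,\qquad k_3=\frac{s_3t_1^3}8 .$$
Our $V$ agrees with that of [L] up to $N^{o(1)-1}$. The $s_3$ term of the mean and the coefficient of $\lambda^3$ differ from those printed there. The cases $f=x^3$ and $f=x$ confirm the values above.

**Method.** We write $X-\mu-D$ as a sum of $O(N^2)$ terms, each centered in one matrix entry, and show that the associated Stein kernel concentrates in $L^2$. Resampling in Stein's method follows Chatterjee [C], and the smoothing step follows Bolthausen [Bo]. Section 3 uses fluctuation averaging as in [EKY]. It controls the unstable direction by the resolvent identity, as in [LX, R1].

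For Theorem 2 we resample a sparse set of entries, on which $X$ is a sum of independent terms plus a small function of low degree. Related arguments appear in local limit theorems for subgraph counts [GK, Be].

## 2. Preliminaries

We write $Z\prec s$, or $Z=O_\prec(s)$, if $\|Z\|_{L^n}\le C_{n,\epsilon}N^\epsilon s$ for all $n,\epsilon$. We write $Z=O_2(s)$ if this holds for $n=2$. All bounds are uniform in indices and spectral parameters.

These bounds pass through sums, integrals and conditional expectations, and $\prec$ also passes through products. "With overwhelming probability" (w.o.p.) means outside an event of probability $O(N^{-K})$ for every $K$. If all norms $\|Z/s\|_{L^n}$ are $O_n(N^C)$, then $Z\prec s$ is equivalent to $|Z|\le N^\epsilon s$ w.o.p. for every $\epsilon$.

Spectral parameters lie in a fixed bounded set. There $|m_i|\asymp1$ and $\eta\lesssim|\operatorname{Im}m_i|\asymp\rho(z)$, where $\eta=|\operatorname{Im}z|$. Set
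$$G=(H-z)^{-1},\quad g_i=G_{ii}-m_i,\quad\psi=(N\eta)^{-1/2},\quad\zeta_i=-m_i'/m_i,\quad\omega=1+\max_i|m_i'|.$$
We use $N^{-1/2}\lesssim\psi$ throughout. A hat denotes evaluation at a second parameter $\hat z$. Vectors are identified with diagonal matrices where appropriate, and $M=m\hat m$. By Cauchy's formula, differentiating a holomorphic error term costs a factor $1/\eta$.

### 2.1 The local law

For deterministic unit vectors $u,v$, deterministic $|b_i|\le1$, and all $\eta>0$,
$$\langle u,(G-m)v\rangle\prec\sqrt{\frac{\rho(z)}{N\eta}}+\frac1{N\eta},\qquad\sum_ib_ig_i\prec\frac1\eta.\tag{2}$$
We call these the isotropic and averaged laws. They are proved in [EHR, Theorem 2.8] for $\eta\ge\eta_1:=N^\epsilon\eta_{\mathfrak f}(x)$, where $x=\operatorname{Re}z$. The local eigenvalue spacing $\eta_{\mathfrak f}$ satisfies $N\eta_{\mathfrak f}\rho(x+i\eta_{\mathfrak f})\le C$, by the shape asymptotics of [AEK].

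The extension to $\eta<\eta_1$ is standard. For $s\le\eta_1$, the spectral theorem gives
$$|\partial_sG_{vv}(x+is)|\le s^{-2}\eta_1\operatorname{Im}G_{vv}(x+i\eta_1)\prec N^{2\epsilon-1}s^{-2},$$
and the same bound holds for $m_i$. Now integrate in $s$ and polarize.

### 2.2 Minors

Let $y_i$ be column $i$ of $W$. Let $G^{(i)}$ and $G^{(ij)}$ be the resolvents of the corresponding minors, padded with zeros. The Schur identities are
$$G_{kl}-G^{(i)}_{kl}=\frac{G_{ki}G_{il}}{G_{ii}},\qquad\frac1{G_{ii}}=H_{ii}-z-y_i^*G^{(i)}y_i,$$
$$G_{ik}=-G_{ii}(y_i^*G^{(i)})_k,\qquad G_{ki}=-G_{ii}(G^{(i)}y_i)_k\qquad(k\ne i).$$
In particular, removing one index changes a resolvent by a matrix of rank one.

Let $P_i$ denote expectation over row $i$, put $P_i^\perp=1-P_i$, and let $\mathsf S_i=\operatorname{diag}(S_{ik})_k$. If $A$ is independent of row $i$ and $\|A\|_{HS}\prec s$, the quadratic form inequality [BS, Lemma B.26] gives
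$$P_i(y_i^*Ay_i)=\operatorname{tr}\mathsf S_iA,\qquad P_i^\perp(y_i^*Ay_i)\prec s/N.\tag{3}$$
For $\eta\ge1/N$, the identity $\|G\|_{HS}^2=|\operatorname{Im}\operatorname{tr}G|/\eta$ and the rank bound give $\|G^{(i)}\|_{HS}\prec N\psi$.

### 2.3 Stability

**Lemma 4.** (i) For $n\ge1$, $((S|M|)^n)_{ik}\le CN^{-1}(1-c(\eta+\hat\eta))^n$.

(ii) Every $b\in\mathbb C^N$ can be written as $(1-SM)x+t\mathbf 1$ with $\|x\|_\infty+|t|\le C\|b\|_\infty$.

*Proof.* Put $y=|\operatorname{Im}m|$. The equation for $m$ gives, entrywise,
$$|m|^2Sy=y-\eta|m|^2\le(1-c\eta)y.$$
By Cauchy–Schwarz, $|M|S\sqrt{y\hat y}\le(1-c(\eta+\hat\eta))\sqrt{y\hat y}$. So the symmetric matrix $\mathsf F=|M|^{1/2}S|M|^{1/2}$ has norm at most $1-c(\eta+\hat\eta)$. Its entries are of order $1/N$, so writing $\mathsf F^n=\mathsf F\,\mathsf F^{n-2}\,\mathsf F$ proves (i).

The unit Perron vector $v$ of $\mathsf F$ has entries of order $N^{-1/2}$. For small $c'$, the matrix $\mathsf F-c'vv^T$ has positive entries and Perron vector $v$. Hence $\|\mathsf F|_{v^\perp}\|\le1-c'$.

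Suppose $\|u\|_2=1$ and $(1-\bar MS)|M|^{1/2}u$ is small. Then $\|\mathsf Fu\|_2$ is close to $1$, so $u$ is close to a unimodular multiple of $v$. Therefore $N^{-1/2}|\langle\mathbf 1,|M|^{1/2}u\rangle|\ge c$. This shows that, for every vector $u$,
$$\|u\|_2\lesssim\|(1-\bar MS)u\|_2+N^{-1/2}|\langle\mathbf 1,u\rangle|.$$
By duality, the decomposition in (ii) exists with $\|x\|_2+\sqrt N|t|\lesssim\|b\|_2$. The identity $x=b-t\mathbf 1+SMx$ then gives the $\ell^\infty$ bound. ∎

### 2.4 Integral representation

Fix $n_0\ge2$. Choose $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta(-t)=\overline{\vartheta(t)}$ and $\int t^j\vartheta=i^j$ for $0\le j\le n_0$. Let $\chi$ be an even smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
$$\tilde f(x+iy)=\chi(y)\int f(x+ty)\vartheta(t)\,dt,\qquad d\nu=\pi^{-1}\bar\partial\tilde f\,dx\,dy.$$
The Cauchy–Pompeiu formula gives $f(x)=\int(x-z)^{-1}d\nu$. Hence $X=\int\sum_ig_i\,d\nu$.

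For $|y|\le1$ we have $2\bar\partial\tilde f=\int f'(x+ty)(1+it)\vartheta(t)\,dt$, and $(1+it)\vartheta$ annihilates polynomials of degree less than $n_0$. Also $\omega(x+iy)\le\min(w(x+ty),C/\eta)$ for $|t|\le1$. Taylor's formula therefore gives
$$\int|\bar\partial\tilde f|\,dx\lesssim\eta^{k-1}\|f^{(k)}\|_1\quad(1\le k\le n_0+1),\qquad\int\omega|\bar\partial\tilde f|\,dx\lesssim\eta^{k-1}\|f^{(k)}\|_*\quad(k=1,2).\tag{4}$$
For $1\le\eta\le2$ these bounds follow from the bounded support of $f$.

Put $\mathcal A=1+\|f'\|_*$ and $\delta_0=(1+\|f''\|_1)/N$, so that $\mathcal A\delta_0\le\delta$. Let $\eta_*=N^{\gamma-1}$ for a small fixed $\gamma>0$. If $\delta\le1$, integrating (4) gives
$$\int\frac{d|\nu|}\eta\prec1,\qquad\int\frac{\omega\,d|\nu|}\eta\prec\mathcal A,\qquad\int_{\eta\ge\eta_*}\frac{d|\nu|}{N\eta^2}+\int_{\eta<\eta_*}\frac{d|\nu|}\eta\prec N^\gamma\delta_0.\tag{5}$$
The last bound also holds with $\omega\,d|\nu|$ in place of $d|\nu|$ and $\delta$ in place of $\delta_0$.

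A product of the $m_i$ is the Stieltjes transform of $\pi^{-1}$ times its boundary imaginary part. Thus $c_{\mathbf i}=(-1)^n\int(m_{i_1}\cdots m_{i_n})'d\nu$. It follows that
$$\mu=\int\mathcal M'\,d\nu,\qquad\sigma^2=\iint\partial_z\partial_{\hat z}\mathcal C\,d\nu\,d\nu,\tag{6}$$
where
$$\mathcal M=\frac\theta2\sum_{n\ge2}\frac{\operatorname{tr}(Sm^2)^n}n+\frac14\sum_{i\ne k}\kappa_{ik}m_i^2m_k^2-\frac13\sum_i\tau_{ii}m_i^3,$$
$$\mathcal C=\frac2\beta\sum_{n\ge2}\frac{\operatorname{tr}(SM)^n}n+\frac12\sum_{i\ne k}\kappa_{ik}M_iM_k.$$
To justify termwise integration, note that by Lemma 4(i) the differentiated series are absolutely bounded by $C\omega/\eta$ and $C\omega\hat\omega/(\eta\hat\eta)$. This also proves convergence of the series defining $\mu$ and $\sigma^2$. Using Cauchy's formula for the $\hat z$ derivative instead, we get
$$|\mathcal M'|\lesssim\omega/\eta,\qquad|\partial_z\partial_{\hat z}\mathcal C|\lesssim\omega/(\eta\hat\eta).\tag{7}$$

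## 3. Averaging estimates

In Sections 3 and 4 we assume $\eta,\hat\eta\gtrsim\eta_*$. Then the isotropic error is $O_\prec(\psi)$, and $1/G_{ii}\prec1$.

**Lemma 5.** Suppose $Z_i\prec\sqrt Ns$, $P_iZ_i\prec s$, and $P_j^\perp Z_i\prec s$ for $j\ne i$. Then $\sum_iZ_i=O_2(Ns)$.

*Proof.* The $P_i$ are commuting orthogonal projections on $L^2$. Hence
$$\Big\|\sum_iP_i^\perp Z_i\Big\|_{L^2}^2=\sum_{i,j}\langle P_i^\perp P_j^\perp Z_i,P_i^\perp P_j^\perp Z_j\rangle\le\sum_{i,j}\|P_j^\perp Z_i\|_{L^2}^2\prec N^2s^2.$$
Also $\sum_iP_iZ_i\prec Ns$. ∎

**Lemma 6.** For bounded deterministic coefficients,
$$\sum_ib_ig_i(Sg)_i=O_2(N\psi^4),\tag{8}$$
$$N^{-3/2}\sum_{i\ne k}b_{ik}G_{ik}\hat G_{ii}\hat G_{kk}=O_2(N\psi^2\hat\psi^2),\tag{9}$$
$$N^{-2}\sum_{i\ne k}b_{ik}(G_{ii}G_{kk}\hat G_{ii}\hat G_{kk}-M_iM_k)\prec N\psi^2\hat\psi^2.\tag{10}$$

*Proof of (8).* The averaged law gives $(Sg)_i\prec\psi^2$. For every $j$, including $j=i$,
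$$\operatorname{tr}\mathsf S_i(G-G^{(j)})=G_{jj}\big(S_{ij}+y_j^*G^{(j)}\mathsf S_iG^{(j)}y_j\big).$$
The left side is $O(\psi^2)$ by the rank bound, so the bracket is $O_\prec(\psi^2)$. By (3), the $P_j^\perp$ part of the bracket is $O_\prec(\psi^3)$. Replacing $G_{jj}$ by $m_j$, we get $P_j^\perp(Sg)_i\prec\psi^3$.

The Schur identities give $P_j^\perp g_i\prec\psi^2$ for $j\ne i$. They also give $P_i(1/G_{ii})=1/m_i+O_\prec(\psi^2)$. Expanding $1/G_{ii}$ around $m_i$, we deduce $P_ig_i\prec\psi^2$. Lemma 5 now applies with $s=\psi^4$.

*Proof of (9).* Let $Z_i=N^{-1/2}\sum_{k\ne i}b_{ik}G_{ik}=(Gv)_i$, where $v_i=0$ and $\|v\|_\infty\lesssim N^{-1/2}$. Then $Z_i\prec\psi$. Since $P_i(Z_i/G_{ii})=0$,
$$P_iZ_i=P_i(g_iZ_i/G_{ii})\prec\psi^2.$$
For $j\ne i$ we have $P_j^\perp Z_i=P_j^\perp(G_{ij}(Gv)_j/G_{jj})\prec\psi^2$. Lemma 5 gives $N^{-3/2}\sum_{i\ne k} b_{ik}G_{ik}=O_2(\psi^2)$.

Now expand $\hat G_{ii}\hat G_{kk}$ around $\hat m_i\hat m_k$. The constant term was just estimated. A term with one factor $\hat g$ is $O_\prec(\psi\hat\psi)$, by the isotropic law in the other index. The term with two such factors is $O_\prec(N^{1/2}\psi\hat\psi^2)$. Each of these bounds is $O(N\psi^2\hat\psi^2)$.

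*Proof of (10).* Expand around $m$ and $\hat m$, and use the averaged law for the linear terms. The result is $O_\prec(\psi^2+\hat\psi^2)$, which suffices. ∎

**Lemma 7.** For deterministic $B$ with $|B_{ik}|\le C/N$,
$$T(B):=\sum_{i,k}B_{ik}G_{ik}\hat G_{ki}=\Theta(B)+O_2(N\psi^2\hat\psi^2),\qquad\Theta(B):=\operatorname{tr}[M(1-SM)^{-1}B].$$
The terms with $i=k$ contribute $\operatorname{tr}MB$, up to the same error.

*Proof.* The last assertion is proved as (10) was. Exchanging $z$ and $\hat z$ transposes $B$, and $\Theta(B^T)=\Theta(B)$. So we may assume $\eta\ge\hat\eta$. Put $s=\psi^2\hat\psi^2$ and $\mathcal E=T-\Theta$. Let $\Lambda$ be the supremum of $\|\mathcal E(B)\|_{L^2}$ over $|B_{ik}|\le1/N$.

Write $\mathsf B_i=\operatorname{diag}(B_{ik})_k$, $A_i=G^{(i)}\mathsf B_i\hat G^{(i)}$ and $Z_i=P_i^\perp(y_i^*A_iy_i)$. Then
$$\sum_{k\ne i}B_{ik}G_{ik}\hat G_{ki}=G_{ii}\hat G_{ii}(\operatorname{tr}\mathsf S_iA_i+Z_i).$$
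By (3), $Z_i\prec\psi^2\hat\psi$. Hence $(G_{ii}\hat G_{ii}-M_i)Z_i\prec s$.

Now remove a further index $j$ from both resolvents in $A_i$. The resulting quadratic form is independent of row $j$. The change in $A_i$ has rank at most two and norm $O(1/(N\eta\hat\eta))$. So (3) gives $P_j^\perp Z_i\prec s$, and Lemma 5 gives $\sum_iM_iZ_i=O_2(Ns)$.

The same rank bound shows that $\operatorname{tr}\mathsf S_iA_i=T(B^i)+O(s)$, where $B^i_{lk}=S_{il}B_{ik}$. We have $\sum_iM_iB^i=SMB$ and $\Theta((1-SM)B)=\operatorname{tr}MB$. Therefore
$$\mathcal E((1-SM)B)=\sum_i(G_{ii}\hat G_{ii}-M_i)\big(\Theta(B^i)+\mathcal E(B^i)\big)+O_2(Ns).$$
Lemma 4(i) gives $|\Theta(B^i)|\lesssim1/(N\eta)$. By (2), the terms containing $\Theta$ sum to $O_\prec(1/(N\eta\hat\eta))=O_\prec(Ns)$.

For the other terms, $\|\mathcal E(B^i)\|_{L^2}\lesssim\Lambda/N$, and the prefactor is at most $N^\epsilon\hat\psi$ w.o.p. Both factors are deterministically bounded by powers of $N$. Thus
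$$\|\mathcal E((1-SM)B)\|_{L^2}\lesssim N^\epsilon(Ns+\hat\psi\Lambda).$$

It remains to treat $B=\mathbf 1b^T$ with $\|b\|_\infty\lesssim1/N$. The resolvent identity and $m-\hat m=M((z-\hat z)\mathbf 1+S(m-\hat m))$ give
$$\mathcal E(\mathbf 1b^T)=\sum_kb_k\frac{g_k-\hat g_k}{z-\hat z}\prec Ns.$$
For $|z-\hat z|\ge\eta/2$ this is the averaged law. Otherwise it follows from the derivative of that law along the segment from $z$ to $\hat z$.

Applying Lemma 4(ii) to each column of a general $B$, we obtain $\Lambda\lesssim N^\epsilon(Ns+\hat\psi\Lambda)$. Since $\hat\psi\lesssim N^{-\gamma/2}$, the last term can be absorbed. ∎

## 4. Dependence on one entry

For a position $\alpha=\{i,k\}$, let $E_\alpha$ denote expectation over $h=W_{ik}$, and put $Q_\alpha=1-E_\alpha$. For diagonal positions we write $E_i$ and $Q_i$. Let $R$ be the resolvent with $W_{ik}$ and $W_{ki}$ set to zero. By the resolvent expansion, the entries of $R-m$ are $O_\prec(\psi)$.

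### 4.1 Off-diagonal entries

Let $i\ne k$. In this subsection, $S,\tau,\kappa$ stand for $S_{ik},\tau_{ik},\kappa_{ik}$. Put
$$u=R_{ki},\quad v=R_{ik},\quad b_0=R_{ii}R_{kk},\quad b=b_0-uv,$$
$$t=hu+\bar hv,\qquad q=|h|^2b,\qquad\mathfrak d=1+t-q.$$
Inverting a $2\times2$ matrix gives the exact formulas
$$G_{ii}=\frac{R_{ii}}{\mathfrak d},\quad G_{kk}=\frac{R_{kk}}{\mathfrak d},\quad G_{ki}=\frac{u-\bar hb}{\mathfrak d},\quad G_{ik}=\frac{v-hb}{\mathfrak d},\quad\operatorname{tr}(G-R)=-\frac{\mathfrak d'}{\mathfrak d}.\tag{11}$$
Here $hu,t,q\prec\mathfrak e:=N^{-1/2}\psi$, and $1/\mathfrak d\prec1$.

We have $hG_{ki}=(hu-q)(1-t+q)+O_\prec(\mathfrak e^3)$. Since $u=v$ in the real case, it follows for both values of $\beta$ that
$$E_\alpha(hG_{ki})=-Sb_0-\theta Suv+b(2\tau u+\bar\tau v)-b^2\,\mathbb E|h|^4+O_\prec(\mathfrak e^3).$$
Also from (11),
$$\begin{aligned}
E_\alpha G_{ii}G_{kk}&=b_0+2Sb_0b+O_\prec(\mathfrak e^2),\\
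E_\alpha G_{ki}\hat G_{ik}&=u\hat v+Sb\hat b+O_\prec(\psi\hat\psi(\mathfrak e+\hat{\mathfrak e})),\\
E_\alpha G_{ki}\hat G_{ii}\hat G_{kk}&=u\hat b+O_\prec(\psi(\mathfrak e+\hat\psi^2)),\\
G_{ii}G_{kk}&=b+O_\prec(\psi^2).
\end{aligned}\tag{12}$$
Using $\mathbb E|h|^4=\kappa+(2+\theta)S^2$, we conclude that $E_\alpha(hG_{ki}-K_{ik})\prec\psi^4/N$, where
$$K_{ik}=-SG_{ii}G_{kk}-\theta SG_{ik}G_{ki}+G_{ii}G_{kk}(2\tau G_{ki}+\bar\tau G_{ik})-\kappa G_{ii}^2G_{kk}^2.$$

Define $F_{ik}=Q_\alpha(hG_{ki}-K_{ik})$. By (11), $Q_\alpha K_{ik}\prec\mathfrak e^2$, and
$$F_{ik}=hu-Q_\alpha q+O_\prec(\mathfrak e^2),\qquad Q_\alpha\operatorname{tr}G=-\partial_z(t-Q_\alpha q)+O_\prec(\mathfrak e^2/\eta).\tag{13}$$
A direct computation gives
$$E_\alpha(hu-Q_\alpha q)(\hat t-Q_\alpha\hat q)=\tfrac2\beta Su\hat v-\tau u\hat b-b(\tau\hat u+\bar\tau\hat v)+(\kappa+\tfrac2\beta S^2)b\hat b.$$
Combine this with (12), (13) and $\mathfrak e\hat{\mathfrak e}(\mathfrak e+\hat{\mathfrak e})\lesssim\psi^2\hat\psi^2/N$. The result is
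$$E_\alpha[F_{ik}\,Q_\alpha\operatorname{tr}\hat G]=-\partial_{\hat z}E_\alpha J_{ik}+O_\prec\Big(\frac{\psi^2\hat\psi^2}{N\hat\eta}\Big),\tag{14}$$
where
$$J_{ik}=\tfrac2\beta SG_{ki}\hat G_{ik}-\tau G_{ki}\hat G_{ii}\hat G_{kk}-G_{ii}G_{kk}(\tau\hat G_{ki}+\bar\tau\hat G_{ik})+\kappa G_{ii}G_{kk}\hat G_{ii}\hat G_{kk}.$$
Note that $J_{ik}\prec\psi\hat\psi/N$.

### 4.2 Diagonal entries

For $h=W_{ii}$ and $r=R_{ii}$, we have
$$G_{ii}=\frac r{1+hr},\qquad\operatorname{tr}(G-R)=-\frac{hr'}{1+hr}.$$
Set $K_{ii}=-S_{ii}G_{ii}^2+\tau_{ii}m_i^3$ and $F_{ii}=Q_i(hG_{ii}-K_{ii})$. Expand in $h$, using $r=E_iG_{ii}+O_\prec(1/N)$. This gives $E_i(hG_{ii}-K_{ii})\prec\psi^4$. With $d_i(z)=-hm_i'+(h^2-S_{ii})m_im_i'$, it also gives
$$\zeta_iF_{ii}=d_i+h\zeta_iE_ig_i+O_\prec\Big(\frac{\omega\psi}N\Big),\qquad Q_i\operatorname{tr}G=d_i-hE_ig_i'+O_\prec\Big(\frac\psi{N\eta}\Big).\tag{15}$$
Observe that $\int d_i\,d\nu=D_i$.

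### 4.3 Summation

**Lemma 8.** We have
$$\sum_ig_i=\sum_{i,k}\zeta_iF_{ik}+\mathcal M'+O_2(\omega N\psi^4),\tag{16}$$
$$\sum_{i\ne k}\zeta_iJ_{ik}=-\partial_z\mathcal C+O_2(\omega N\psi^2\hat\psi^2).\tag{17}$$

*Proof.* Start from
$$1+(z-a_i)G_{ii}=\sum_kW_{ik}G_{ki}=\sum_k(F_{ik}+K_{ik})+O_\prec(\psi^4).$$
Move the terms $-S_{ik}G_{ii}G_{kk}$ to the left, which becomes
$$-g_i/m_i+m_i(Sg)_i+g_i(Sg)_i.$$
Multiply by $\zeta_i$ and sum over $i$. Since $m'/m^2-Sm'=\mathbf 1$, the linear terms give $\sum_ig_i$. The quadratic term is bounded by (8).

On the right, apply Lemma 7, (9) and (10) with $\hat z=z$. Up to the stated error, the remaining terms of the $K_{ik}$ contribute
$$-\theta\sum_{n\ge2}\operatorname{tr}\zeta(Sm^2)^n-\sum_{i\ne k}\zeta_i\kappa_{ik}m_i^2m_k^2+\sum_i\zeta_i\tau_{ii}m_i^3=\mathcal M'.$$
This proves (16). The same three estimates show that the main term on the left of (17) is
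$$\frac2\beta\sum_{n\ge2}\operatorname{tr}\zeta(SM)^n+\sum_{i\ne k}\zeta_i\kappa_{ik}M_iM_k.$$
This equals $-\partial_z\mathcal C$, because $\partial_zM=-\zeta M$. ∎

## 5. Proof of Theorem 1

In this section, $\prec$ and $O_2$ may also hide a factor $N^{C\gamma}$, with $C$ absolute. This is harmless because $\gamma$ is arbitrary.

Let $\nu_*$ be the restriction of $\nu$ to $\eta\ge\eta_*$, and put
$$X_*=\int\sum_ig_i\,d\nu_*,\qquad Y=X_*-\mu-D,\qquad U=(Y,D).$$
These variables are real, by the symmetry of $\vartheta$. By (2) and (5), $X-X_*\prec\delta$ and $X_*\prec1$. By (5) and (7), replacing $\nu$ by $\nu_*$ in (6) costs $O_\prec(\delta)$. From (5) and Cauchy–Schwarz we also get
$$\int\omega\psi\,d|\nu_*|\prec\mathcal AN^{-1/2},\qquad\int\frac\psi\eta\,d|\nu_*|\prec\sqrt{\delta_0}.$$

### 5.1 A Stein identity

For $\phi\in C^1(\mathbb R^2)$, define
$$[\phi]=\|\phi\|_\infty+\|\nabla\phi\|_\infty+\sup_{r>0}\frac1r\,\mathbb E\sup_{|u|\le r}|\nabla\phi(U+u)-\nabla\phi(U)|.$$

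**Proposition 9.** Uniformly in $\phi$,
$$\mathbb E[Y\phi(U)-\sigma^2\partial_1\phi(U)]\prec\delta\,[\phi].$$

*Proof.* Put $r_\alpha=\sqrt{\delta_0/N}$ for off-diagonal $\alpha$, and $r_\alpha=N^{-1/2}$ for diagonal $\alpha$. We construct scalars $\mathcal F_\alpha$ and two-component vectors $\Gamma_\alpha$ such that
$$Y=\sum_\alpha\mathcal F_\alpha+O_2(\delta),\qquad E_\alpha\mathcal F_\alpha=0,\tag{18}$$
$$\mathcal F_\alpha\prec\mathcal A/N,\qquad Q_\alpha U\prec r_\alpha,\qquad\Gamma_\alpha\prec\mathcal Ar_\alpha/N,\tag{19}$$
$$\sum_\alpha|E_\alpha(\mathcal F_\alpha Q_\alpha U-\Gamma_\alpha)|\prec\delta,\qquad\sum_\alpha\Gamma_\alpha=(\sigma^2,0)+O_2(\delta).\tag{20}$$

*Off-diagonal positions.* Take
$$\mathcal F_\alpha=\int(\zeta_iF_{ik}+\zeta_kF_{ki})\,d\nu_*,\qquad\Gamma_\alpha=\Big(-\iint\partial_{\hat z}(\zeta_iJ_{ik}+\zeta_kJ_{ki})\,d\nu_*d\nu_*,\ 0\Big).$$
Then (19) follows from (13) and $J_{ik}\prec\psi\hat\psi/N$. The off-diagonal parts of the sums satisfy (20) by (14) and (17), since
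$$\iint\frac{\omega N\psi^2\hat\psi^2}{\hat\eta}\,d|\nu_*|\,d|\nu_*|=\int\frac{\omega\,d|\nu_*|}\eta\int\frac{d|\nu_*|}{N\hat\eta^2}\prec\mathcal A\delta_0\le\delta.$$

*Diagonal positions.* Put
$$D_i^*=\int d_i\,d\nu_*,\qquad\xi_i=-\int g_i'\,d\nu_*,\qquad\tilde\xi_i=\int\zeta_ig_i\,d\nu_*.$$
The differences $D_i^*-D_i\prec N^{-1/2}\delta_0$ are independent and centered, so their sum is $O_\prec(\delta_0)$. Since $c_i,c_{ii}\prec1$, the local law gives
$$\xi_i\prec\sqrt{\delta_0},\quad\tilde\xi_i\prec\mathcal AN^{-1/2},\quad\sum_ic_iS_{ii}\xi_i\prec\delta_0,\quad\sum_ic_iS_{ii}\tilde\xi_i\prec\mathcal A/N.\tag{21}$$
Take $\mathcal F_i=\int\zeta_iF_{ii}\,d\nu_*-D_i^*$ and $\Gamma_i=(0,c_iS_{ii}\tilde\xi_i)$. By (15),
$$\mathcal F_i=W_{ii}E_i\tilde\xi_i+O_\prec(\mathcal AN^{-3/2}),\qquad Q_iY=W_{ii}E_i\xi_i+O_\prec(N^{-1/2}\delta_0).\tag{22}$$
This gives (19). Since $N^{-1/2}\le\sqrt{\delta_0}$, it also gives
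$$\mathcal F_iQ_iY\prec\delta/N,\qquad E_i(\mathcal F_iD_i)=c_iS_{ii}E_i\tilde\xi_i+O_\prec(\mathcal AN^{-2}).$$
Together with (21), this completes (20). Integrating (16) gives (18).

*The identity.* Since $E_\alpha\mathcal F_\alpha=0$,
$$\mathbb E\mathcal F_\alpha\phi(U)=\mathbb E\mathcal F_\alpha\big(\phi(U)-\phi(E_\alpha U)\big).$$
Make three replacements in turn:

1. Replace the difference by $Q_\alpha U\cdot\nabla\phi(E_\alpha U)$.
2. Replace $\mathcal F_\alpha Q_\alpha U$ by $\Gamma_\alpha$.
3. Replace $\nabla\phi(E_\alpha U)$ by $\nabla\phi(U)$.

The bounds (19) hold w.o.p. with an extra factor $N^\epsilon$. So the first and third replacements each cost $O_\prec(\mathcal Ar_\alpha^2[\phi]/N)$. These costs sum to $O_\prec(\delta[\phi])$, because $\sum_\alpha r_\alpha^2\le2N\delta_0$.

The second replacement has total cost $O_\prec(\delta[\phi])$ by (20), since $E_\alpha U$ does not depend on the entry $\alpha$. Now sum over $\alpha$ and use (18) and (20). ∎

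Taking $\phi=1$ gives $\mathbb EY\prec\delta$, which is the assertion about the mean. Since $X_*,D\prec1$, it also gives $Y\prec1$.

### 5.2 Characteristic functions

For $\phi(y,d)=e^{isy+i\lambda d}$ with $|s|\le|\lambda|$, we have $[\phi]\lesssim1+\lambda^2$. So $u(s)=\mathbb Ee^{isY+i\lambda D}$ satisfies
$$u'(s)=-\sigma^2su(s)+O_\prec(\delta(1+\lambda^2)).\tag{23}$$
We will use the elementary bound
$$\int_0^{|\lambda|}e^{-v(\lambda^2-s^2)/2}ds\lesssim\frac{|\lambda|}{1+v\lambda^2}\qquad(v\ge0).\tag{24}$$

For (a), put $\Delta_i=Q_i(Y+D)\prec N^{-1/2}$ and
$$Z_i=i\lambda\,\mathbb ED_i^2+i\lambda c_iS_{ii}\xi_i-\tfrac12\lambda^2c_i^3\tau_{ii}.$$
Apply Taylor's formula, using (22) and $E_i\Delta_i=0$. Both $E_i[D_ie^{i\lambda\Delta_i}]$ and $E_i[Z_ie^{i\lambda\Delta_i}]$ then equal
$$E_iZ_i+O_\prec\big((1+\lambda^2)\delta_0/N+|\lambda|^3/N^2\big).$$
Multiply by $e^{i\lambda E_i(Y+D)}$, take expectations and sum over $i$. Using (21), and (23) at $s=\lambda$, we find that $\varphi_*(\lambda)=\mathbb Ee^{i\lambda(Y+D)}$ satisfies
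$$\varphi_*'=(-V\lambda-ik_3\lambda^2/2)\varphi_*+O_\prec\big((1+\lambda^2)(\delta+|\lambda|/N)\big).$$
Integrate this using (24). Since $\varphi-e^{i\lambda\mu}\varphi_*\prec\delta|\lambda|$, part (a) follows.

Now let $\sigma^2\ge c$. For $|\lambda|\le\log N$, the first claim of (b) follows from (a). For larger $|\lambda|$, the factor $e^{-\sigma^2\lambda^2/2}$ is negligible, and (23) and (24) give $\varphi_*(\lambda)\prec\delta|\lambda|$. This proves the first claim of (b).

### 5.3 Distribution functions

Let $\mathcal N$ be a standard Gaussian independent of $H$. Let $\Delta$ be the Kolmogorov distance between $Y+D$ and $\sigma\mathcal N+D$. The latter has a bounded density, so
$$\mathbb P(|Y+D-x|\le r)\le Cr+2\Delta.\tag{25}$$

The function
$$\phi_0(y,t)=\frac{\Phi(\min(y,t))-\Phi(y)\Phi(t)}{\Phi'(y)}$$
satisfies
$$\partial_y\phi_0=y\phi_0+1_{y\le t}-\Phi(t),\qquad-\partial_t\phi_0=\frac{\Phi'(t)(\Phi(y)-1_{y>t})}{\Phi'(y)}.$$
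By Mills' inequality, $\phi_0$ and these two derivatives are bounded. After subtracting $1_{y\le t}$, each of the two derivatives is continuous and has gradient $O(1+|y|)$ away from $y=t$.

Fix $x$ and $s>0$, and define
$$\phi(y,d)=\frac1{\sigma s}\int_x^{x+s}\phi_0\Big(\frac y\sigma,\frac{x'-d}\sigma\Big)dx',\qquad h(u)=\frac1s\int_x^{x+s}1_{u\le x'}\,dx'.$$
Then $\sigma^2\partial_1\phi-y\phi=h(y+d)-\mathbb Eh(\sigma\mathcal N+d)$. Moreover, $\nabla\phi$ equals $\sigma^{-2}h(y+d)(1,1)$ plus a function with local Lipschitz constant $O(1+|y|)$.

By (25), for $r\le1$ the expected oscillation in the definition of $[\phi]$ is at most
$$Cr(1+\mathbb E|Y|)+C\min(1,r/s)(s+r+\Delta).$$
For $r>1$ it is bounded by a constant. Thus $[\phi]\prec1+\Delta/s$. Proposition 9 and the bounded density of $\sigma\mathcal N+D$ give
$$\Delta\le Cs+N^\epsilon\delta(1+\Delta/s).$$
Choosing $s=2N^\epsilon\delta$ proves $\Delta\prec\delta$. Since $X-X_*\prec\delta$, the same bound holds with $X-\mu$ in place of $Y+D$.

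Finally, the $D_i$ are independent and $O_\prec(N^{-1/2})$. For $|\lambda|\le\log N$, Taylor expansion gives
$$\mathbb Ee^{i\lambda(\sigma\mathcal N+D)}=e^{-V\lambda^2/2}(1-ik_3\lambda^3/6)+O_\prec(|\lambda|/N).$$
For larger $|\lambda|$, the left side and the main term are $O((1+|\lambda|^3)e^{-c\lambda^2/2})$. Fourier inversion therefore bounds the difference of the corresponding distribution functions by $O_\prec(1/N)$. This proves (1). ∎

## 6. Proof of Theorem 2

We may assume $\epsilon\le1/2$. Fix $\gamma\le\epsilon/20$, also small compared with $c$, and put
$$\Psi=N^\gamma\sqrt{\mathcal I/N}.$$
In this section $\prec$ has its original meaning, and all positions are off-diagonal. Since $1\lesssim\mathcal I\lesssim1/\ell$, the hypotheses give $N\ell\gtrsim N^c$ and $N^{-1/2}\lesssim\Psi\le N^{-c/3}$.

By (4), $\int\eta^{-1}d|\nu|\prec1$. If $n_0$ is large, the region $\eta<\ell N^{-\gamma}$ contributes less than any prescribed power of $1/N$ to $X$, $f'(H)$, $c_i$ and $c_{ik}$. This bound is deterministic, and we discard that region.

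On the remaining support of $\nu$, we have $|x-E-i\ell|\lesssim N^\gamma|x-z|$ for all real $x$. The Poisson formula then gives $\rho(z)/\eta\lesssim N^{2\gamma}\mathcal I$. Also $1/(N\eta)\le\Psi$. So the isotropic law holds there with error $\Psi$, and the second formula in (13) holds with $\Psi$ in place of $\psi$.

### 6.1 Upper bounds on differences

For a set $A$ of positions, let $Q_A=\prod_{\alpha\in A}Q_\alpha$. Let $n(A)$ be the number of connected components of the graph formed by the edges in $A$.

**Lemma 10.** We have $Q_\alpha X\prec N^{-1/2}\Psi$, and $Q_AX\prec N^{-1}\Psi^{n(A)}$ if $|A|=2$. For fixed $r$ and fixed $k=|A|$,
$$Q_AX^r\prec N^{C_r}N^{-k/2}\Psi^{n(A)},$$
where the exponent $C_r$ does not depend on $k$.

*Proof.* Let $W_A$ be the part of $W$ in the positions of $A$, and put $R=(H-W_A-z)^{-1}$. The entries of $R-m$ are $O_\prec(\Psi)$. Expand $G=\sum_j(-RW_A)^jR$ to an order at which the remainder is negligible. The operator $Q_A$ annihilates every monomial that omits an entry of $A$.

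The term of order $j\ge1$ in $\operatorname{tr}G$ is $j^{-1}\partial_z\operatorname{tr}(-RW_A)^j$. We count the off-diagonal entries of $R$ in the surviving monomials of $\operatorname{tr}(RW_A)^j$.

- If $A$ is one edge or two adjacent edges, a monomial with $j=|A|$ contains at least one. A monomial with $j>|A|$ has an extra factor $N^{-1/2}\lesssim\Psi$.
- If $A$ is two disjoint edges, every monomial contains at least two.

Cauchy's formula and integration against $\nu$ give the first two claims.

For the last claim, $X^r$ is an integral of sums of products of $r$ factors $g_i(z)$. The total weight is at most $N^{C_r}$. A resolvent chain that visits $n$ components of $A$ contains at least $n-1$ off-diagonal entries of $R$. So each surviving monomial has at least $k$ entries of $W_A$ and at least $n(A)-r$ off-diagonal entries of $R$. Absorb $\Psi^{-r}\lesssim N^{r/2}$ into $N^{C_r}$. ∎

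### 6.2 A lower bound on conditional variances

**Lemma 11.** Let $v_\alpha=E_\alpha(Q_\alpha X)^2$. Then $\sum_\alpha v_\alpha\gtrsim\mathcal I$ w.o.p.

*Proof.* Use the notation of §4.1, and put $x_{ki}=-\int u'\,d\nu\prec\Psi$. This variable is independent of $h$. By (13) and (11),
$$Q_\alpha X=2\operatorname{Re}(hx_{ki})+c_{ik}(|h|^2-S_{ik})+O_\prec(\Psi/N),$$
$$\tilde x_{ki}:=f'(H)_{ki}-c_{ik}W_{ki}=x_{ki}+O_\prec(N^{-1/2}\Psi).$$
Therefore
$$v_\alpha=\tfrac4\beta S_{ik}|\tilde x_{ki}|^2+4c_{ik}\operatorname{Re}(\tau_{ik}\tilde x_{ki})+c_{ik}^2\operatorname{Var}|W_{ik}|^2+O_\prec(N^{-3/2}\Psi^2).$$
The terms containing $\tau_{ik}$ sum to $O_\prec(\Psi)$. This follows from the isotropic law for the $f'(H)$ part, and from independence for the $W$ part. The error terms sum to $O_\prec(N^{2\gamma-1/2}\mathcal I)$.

To evaluate the first term, define
$$e_n=N^{-1}\sum_{|\mathbf i|=n}S_{i_1i_2}\cdots S_{i_{n-1}i_n}c_{\mathbf i}^2\ge0.$$
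Apply $\partial_z\partial_{\hat z}$ to the identity
$$\int\frac{\rho(x)\,dx}{(x-z)(x-\hat z)}=N^{-1}\mathbf 1^TM(1-SM)^{-1}\mathbf 1,$$
and integrate against the full measure $\nu$ in both variables. Lemma 4(i) and (4) justify termwise integration. We obtain $\int f'^2\rho=\sum_{n\ge1}e_n$.

The Schur identities and (3) give
$$\sum_{k\ne i}c_{ik}W_{ik}G_{ki}=-m_i\sum_kc_{ik}S_{ik}m_k+O_\prec(\psi).$$
Integrating gives the first of the following relations. The second follows from independence and the third from (2). Each holds up to $O_\prec(N^{-c/3})$:
$$\sum_{k\ne i}c_{ik}W_{ik}f'(H)_{ki}\approx\sum_kc_{ik}^2S_{ik},\qquad\sum_{k\ne i}c_{ik}^2|W_{ik}|^2\approx\sum_kc_{ik}^2S_{ik},\qquad f'(H)_{ii}\approx c_i.$$
The averaged law and §2.4, applied to the test function $\ell^2f'^2$, give
$$N^{-1}\operatorname{tr}f'(H)^2-\int f'^2\rho\prec(N\ell^2)^{-1}\le N^{-c}\mathcal I.$$
Expanding the square, we obtain
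$$N^{-1}\sum_{i\ne k}|\tilde x_{ki}|^2=\sum_{n\ge3}e_n+O_\prec(N^{-c/3}\mathcal I).$$

So w.o.p. $\sum_\alpha v_\alpha\ge c'\mathcal V-o(\mathcal I)$, where
$$\mathcal V=\sum_{n\ge3}e_n+\sum_{i<k}c_{ik}^2\operatorname{Var}|W_{ik}|^2.$$
The definition of $\sigma^2$ gives $\sigma^2\le C\mathcal V+O(1/N)$, so $\mathcal V\gtrsim1$. Since $e_1,e_2\le C$, we also have $\mathcal V\ge\int f'^2\rho-C$. Hence $\mathcal V\gtrsim1+\int f'^2\rho\gtrsim\mathcal I$. ∎

### 6.3 Sparse resampling

Fix $\lambda$ in the stated range, and put
$$p=\frac{N^{\epsilon/4}}{\lambda^2\mathcal I}.$$
Then $p\le1$ and $pN^2\ge N^{2\epsilon}$. Let $\mathcal G$ contain each off-diagonal position with probability $p$, independently of the other positions and of $H$.

By Chernoff's inequality, w.o.p. $|\mathcal G|\le pN^2$ and all degrees of $\mathcal G$ are at most $d_*=2pN+N^\gamma$. We restrict to such graphs. Put
$$s_1=pN\Psi^2=N^{2\gamma+\epsilon/4}\lambda^{-2},\qquad s_2=s_1+d_*/N\lesssim N^{-3\epsilon/2}.$$

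Take an independent copy $W'$ of $W$. Let $H^A$ be $H$ with the entries in $A$ replaced by those of $W'$. Write $\mathbb E'$ for expectation over $W'$, and define
$$X'=X(H^{\mathcal G}),\qquad L_\alpha=(Q_\alpha X)(H^{\{\alpha\}}),\qquad L=\sum_{\alpha\in\mathcal G}L_\alpha,\qquad\mathcal R=X'-\mathbb E'X'-L.$$
For each $\mathcal G$, the variable $X'$ has the law of $X$. Given $H$, the $L_\alpha$ are independent and centered, with variances $v_\alpha$. All these variables are deterministically bounded by a fixed power of $N$. In Steps 1 and 2, $\mathcal G$ is fixed.

**Step 1: the remainder is small.** Let $Z$ be a function of independent variables, and let $E_A$ denote expectation over a subset $A$ of them. The inequalities of Burkholder, Minkowski and Jensen give, for $n\ge2$,
$$\|Z-E_AZ\|_{L^n}^2\le C_n\sum_{\alpha\in A}\|Q_\alpha Z\|_{L^n}^2.\tag{26}$$
Apply this to $\mathcal R$ in the variables $W'_\alpha$. Centering $\mathcal R$ in $W'_\alpha$ produces
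$$(Q_\alpha X)(H^{\mathcal G})-(Q_\alpha X)(H^{\{\alpha\}}).$$
These two matrices have the law of $H$ and agree outside $\mathcal G\setminus\{\alpha\}$. So the $L^n$ norm of the difference is at most $2\|(1-E_{\mathcal G\setminus\{\alpha\}})Q_\alpha X\|_{L^n}$. A second use of (26), followed by Lemma 10, gives
$$\|\mathcal R\|_{L^n}^2\lesssim\sum_{A\subset\mathcal G,\,|A|=2}\|Q_AX\|_{L^n}^2\prec s_1^2+s_1d_*/N=s_1s_2.$$
Hence $\lambda\mathcal R\prec N^{-\epsilon/2}$.

**Step 2: powers of $X'$ have low degree.** Consider the Hoeffding decomposition of $(X')^r$ in the variables $(W'_\alpha)_{\alpha\in\mathcal G}$. The part of degree at least $k$ has squared $L^2$ norm at most
$$\sum_{A\subset\mathcal G,\,|A|=k}\|Q_AX^r\|_{L^2}^2.$$
The number of such sets $A$ with $n$ components is $O_k((pN^2)^nd_*^{k-n})$. By Lemma 10, the sum is
$$O_\prec\Big(N^{2C_r}\sum_{n\le k}s_1^n(d_*/N)^{k-n}\Big)=O_\prec(N^{2C_r}s_2^k).$$
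For large $k$, this is smaller than any prescribed power of $1/N$. The part of degree less than $k$ is a sum of polynomially many terms. Each is polynomially bounded and depends on fewer than $k$ resampled entries.

Now fix $K$. By Step 1, a Taylor polynomial of fixed degree in $\lambda\mathcal R$ approximates $e^{i\lambda\mathcal R}$ to within $N^{-K-1}$ in $L^1$. Expand that polynomial in $X'$, $\mathbb E'X'$ and the $L_\alpha$. Replace each power of $X'$ by its low-degree part. We obtain a constant $k_0$ such that
$$\Big\|e^{i\lambda\mathcal R}-\sum_{j\le N^{k_0}}Z_j\Big\|_{L^1}\le2N^{-K-1}.\tag{27}$$
Here $|Z_j|\le N^{k_0}$, and each $Z_j$ depends on $H$ and on at most $k_0$ resampled entries.

**Step 3: the other entries produce the decay.** Put $b=N^{2\gamma-1}\sqrt{\mathcal I}$, so that $|\lambda|b\le N^{2\gamma-\epsilon}$. By Lemma 10, w.o.p. $\mathbb E'|L_\alpha|^3\le b^3$ for all $\alpha$. In particular, $v_\alpha\le b^2$.

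We have $p\mathcal I/b^2=pN^{2-4\gamma}\ge N^\epsilon$. Lemma 11 and Chernoff's inequality, applied conditionally on $H$, give w.o.p.
$$\lambda^2\sum_{\alpha\in\mathcal G}v_\alpha\gtrsim\lambda^2p\,\mathcal I=N^{\epsilon/4}.$$
Also $|\mathcal G|\,|\lambda|^3b^3\le N^{6\gamma-3\epsilon/4}\le1$. For each $\alpha$ we have the standard bound
$$|\mathbb E'e^{i\lambda L_\alpha}|\le\exp\big(-\tfrac12\lambda^2v_\alpha+C|\lambda|^3\mathbb E'|L_\alpha|^3\big).$$

Integrate first over the resampled entries on which $Z_j$ does not depend. The at most $k_0$ omitted factors change the exponent by $O(1)$. Thus, w.o.p.,
$$|\mathbb E'[Z_je^{i\lambda L}]|\le CN^{k_0}\exp(-c'N^{\epsilon/4})\qquad\text{for all }j.$$
The exceptional event contributes negligibly, since there are polynomially many $Z_j$ and each is polynomially bounded.

Finally, $|\varphi(\lambda)|\le\mathbb E\,|\mathbb E'[e^{i\lambda L}e^{i\lambda\mathcal R}]|$. Together with (27), this gives $|\varphi(\lambda)|\le N^{-K}$. ∎
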